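\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\allowdisplaybreaks[2]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ass}{General Assumptions}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=0pt}
\newcommand{\setm}{\setminus}
\newcommand{\bdy}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Cp}{C_p}
\newcommand{\Np}{N^{1,p}}
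\newcommand{\Nploc}{N^{1,p}_{\rm loc}}
\newcommand{\Bh}{\widehat B}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A geometric characterization of removable sets\\
for bounded quasiharmonic functions,\\
and the role of the quasiminimizing constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}.
A.~Bj\"orn and J.~Bj\"orn recently described the compact sets of positive
capacity that are removable for bounded $Q$-quasiharmonic functions on metric
spaces satisfying local doubling and Poincar\'e assumptions. One of their
conditions is analytic: all such functions must have a limit at a certain
point. For the class of all bounded quasiharmonic functions, and with no extra
hypothesis, we replace it by a discrete condition involving only the metric and
the volume growth at that point. We also show that for an individual $Q$,
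including $Q=1$, no bi-Lipschitz invariant characterization exists. The
question whether the limit condition is independent of $Q$ is answered in the
negative, by an exact Wiener type criterion on a family of metric graphs. Every
threshold for $Q$ occurs.}

\section{Introduction}

Let $1<p<\infty$. Throughout, the metric space $X$ is proper and connected, and
its measure $\mu$ is locally doubling and supports a local $p$-Poincar\'e
inequality. Given an open set $\Om\subset X$ and a compact set
$K\subsetneq\Om$, put $G=\Om\setm K$. The set $K$ is called \emph{removable for
bounded $Q$-quasiharmonic functions} in $G$ when each such function is the
restriction of a bounded $Q$-quasiharmonic function in $\Om$. The case $Q=1$ is
that of $p$-harmonic functions. Sets of capacity zero are removable, and for
the remaining sets the most complete result so far is the following.

\begin{thm}[Bj\"orn--Bj\"orn {\cite[Theorem~1.3]{BB}}]\label{thm-BB}
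Let $\Cp(K)>0$ and $Q\ge1$. Then $K$ is removable for bounded
$Q$-quasiharmonic functions in $G$ if and only if
\begin{enumerate}
\item[\textup{(i)}] $X$ is bounded or $p$-parabolic,
\item[\textup{(ii)}] $\Cp(\bdy G\setm\{x_0\})=0$ for some $x_0\in\bdy K$, and
\item[\textup{(iii)}$_Q$] each bounded $Q$-quasiharmonic function in $G$ has a
limit at $x_0$.
\end{enumerate}
It is equivalent to require that all these functions are constant, and also
that they all have quasiharmonic extensions to $\Om$.
\end{thm}

Conditions (i) and (ii) are geometric, whereas (iii)$_Q$ refers to the very
functions that one wants to extend. In \cite{BB} it is placed strictly between
sequential annular quasiconvexity and local connectedness, and it is left open
whether it depends on $Q$. Our main result, Theorem~\ref{thm-main}, says
geometrically when (iii)$_Q$ holds for all $Q$. We first explain why one has to
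consider all $Q$ together.

\begin{example}[Ladders]\label{ex-ladder}
Let $z_0>z_1>\dots>0$ satisfy $\eps_n:=z_n/z_{n-1}\le\frac12$, and put
$l_n=z_{n-1}-z_n$. For each $n\ge1$, attach to $[-z_0,z_0]$ an arc $\ga_n$ of
length $2l_n$ with endpoints $\pm z_n$. We call the resulting space, with its
length metric and arc length measure, a \emph{ladder}. It is compact, geodesic
and Ahlfors $1$-regular, and supports a global $1$-Poincar\'e inequality. The
ladders with $l_n=(n!)^{-a}$, $a\ge1$, come from \cite[Section~11]{BB}.
\end{example}

\begin{thm}\label{thm-ladder}
Let $X$ be a ladder and $Q\ge1$. Let $\al\ge1$ be the unique solution of
\begin{equation}\label{eq-alpha}
Q=\frac{\al^p}{1+p(\al-1)}.
\end{equation}
Then $\{0\}$ is removable for bounded $Q$-quasiharmonic functions in
$X\setm\{0\}$ if and only if
\[
\sum_{n=1}^\infty\eps_n^\al=\infty.
\]
\end{thm}

In \cite[Example~11.3]{BB} one has $\eps_n\simeq1/n$. So in that space, for
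every $p$, condition (iii)$_Q$ holds when $Q=1$ and fails when $Q>1$. In
general, Theorem~\ref{thm-BB} shows that removability for $Q$ implies
removability for all smaller constants. There is no other restriction.

\begin{cor}\label{cor-interval}
Let $I$ be one of the sets $\varnothing$, $[1,Q_0]$, $[1,Q_0)$ and
$[1,\infty)$, where $Q_0\ge1$. Then there is a ladder in which $\{0\}$ is
removable for bounded $Q$-quasiharmonic functions exactly when $Q\in I$.
\end{cor}

For a fixed $Q$, the next result rules out every general criterion that is
bi-Lipschitz invariant, such as a Wiener type sum whose terms matter only up to
bounded factors.

\begin{thm}\label{thm-unstable}
Let $Q\ge1$ and $\de>0$. There are compact geodesic spaces $X$ and $X'$, whose
arc length measures are Ahlfors $1$-regular and support global $1$-Poincar\'e
inequalities, a $(1+\de)$-bi-Lipschitz homeomorphism $\Psi:X\to X'$ and a point
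$x_0\in X$ with the following property: $\{x_0\}$ is removable for bounded
$Q$-quasiharmonic functions in its complement, but $\{\Psi(x_0)\}$ is not.
\end{thm}

We now describe the geometric condition. If $\Cp(K)>0$ and (ii) holds, then
$U:=\overline G\setm\{x_0\}$ is open, $\bdy U=\{x_0\}$ and $\Cp(\{x_0\})>0$.
Write $|x|=d(x,x_0)$ and
\begin{equation}\label{eq-def}
\be=1-\frac1p,\quad
\sigma(t)=\biggl(\frac{t}{\mu(B(x_0,t))}\biggr)^{1/(p-1)},\quad
R(x)=\int_0^{|x|}\sigma\,dt,\quad
\om(x)=\frac{\sigma(|x|)}{R(x)}.
\end{equation}
The integral is finite since $x_0$ has positive capacity. For $x,y\in U$ let
\[
k(x,y)=\inf_\ga\int_\ga\om\,ds\in[0,\infty],
\]
where $\ga$ runs over the rectifiable curves in $U$ from $x$ to $y$. Fix a
maximal set $V\subset U\cap B(x_0,1)$ whose points have mutual $k$-distances at
least $1$. For instance, if $\mu(B(x_0,t))\simeq t^q$ with $q<p$, then near
$x_0$ we have $\om\simeq1/|x|$, as for the quasihyperbolic metric, and
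$R^\be\simeq|x|^{1-q/p}$.

\begin{deff}\label{def-trap}
A set $A\subset V$ is a \emph{trap} if some Markov chain on $V$ stays in $A$ at
all times with positive probability, and there are $0<\eps<1$ and
$4\le M<\infty$ such that its transition probabilities satisfy, for all
$x\in A$,
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $P(x,y)\ge\eps$ if $k(x,y)<4$,
\item $P(x,y)=0$ if $k(x,y)\ge M$,
\item $\sum_{y\in V}P(x,y)R(y)^\be\le(1-\eps)R(x)^\be$.
\end{enumerate}
\end{deff}

Thus the chain can move to every neighbour, has bounded steps and drifts
towards $x_0$. The conditions on $P$ are linear, and the measure enters only
through $t\mapsto\mu(B(x_0,t))$.

\begin{thm}\label{thm-main}
Let $\Om\subset X$ be open, $K\subsetneq\Om$ be compact with $\Cp(K)>0$, and
$G=\Om\setm K$. The following are equivalent\/\textup:
\begin{enumerate}
\item $K$ is removable for bounded $Q$-quasiharmonic functions in $G$, for
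every $Q\ge1$.
\item Each bounded quasiharmonic function in $G$ extends quasiharmonically to
$\Om$.
\item Each bounded quasiharmonic function in $G$ is constant.
\item Conditions \textup{(i)} and \textup{(ii)} hold, and any two traps in $V$
intersect.
\end{enumerate}
\end{thm}

In particular, the choice of $V$ is immaterial. The condition on traps is not
the divergence of a single series, but it can be tested by series in both
directions. Proposition~\ref{prop-trap-test} produces traps, and the following
result excludes disjoint ones. It contains the sufficiency of sequential
annular quasiconvexity \cite[Lemma~9.2]{BB}, see Remark~\ref{rmk-annular}.

\begin{prop}\label{prop-series}
Assume that $\Cp(K)>0$ and that \textup{(ii)} holds. Let $\Delta_j$ be the
$k$-diameter of $S_j=\{x\in U:R(x)=e^{-j}\}$. For each $Q\ge1$ there is $s>0$,
depending only on $p$, $Q$ and the doubling and Poincar\'e constants near
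$x_0$, such that \textup{(iii)}$_Q$ holds whenever
$\sum_{j\ge1}e^{-s\Delta_j}=\infty$.
\end{prop}

For the history of the removability problem we refer to \cite{BB}. Several
ideas used below have a history of their own. The number \eqref{eq-alpha} is
the best quasiminimizing constant of $t^\al$ on $(0,1)$, see
Bj\"orn--Bj\"orn~\cite{BBpower}, and sharp one-dimensional estimates go back to
Martio--Sbordone~\cite{MS}. The same $\al$ occurs in J.~Bj\"orn's sufficient
condition for boundary regularity of quasiminimizers~\cite{JB}. Producing
bounded harmonic functions from two disjoint sets is the method of massive
sets, see Grigor'yan~\cite{Gr} and Holopainen~\cite{Ho}, and Hao~\cite{Hao} for
$p$-harmonic functions on graphs. Discretization by nets goes back to
Kanai~\cite{Ka}. That the Liouville property for harmonic functions is unstable
under quasi-isometries was discovered by Lyons~\cite{Ly}, see also
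Benjamini~\cite{Be}. What Theorem~\ref{thm-unstable} adds is that this happens
for all $p$ and $Q$, at a single point of a space with a global Poincar\'e
inequality. Its construction was suggested by the theory of finite
nonhomogeneous Markov chains, see Sonin~\cite{So}, although no result from that
theory is used.

Section~\ref{sect-prelim} collects the quoted results.
Sections~\ref{sect-metric} and~\ref{sect-est} contain estimates in $k$-balls,
which lead to Theorem~\ref{thm-main} in Section~\ref{sect-traps}. The series
tests are proved in Section~\ref{sect-series}. Sections~\ref{sect-ladder}
and~\ref{sect-unstable} treat the metric graphs and can be read directly after
Section~\ref{sect-prelim}.

\section{Notation and preliminaries}\label{sect-prelim}

\begin{ass}
The space $X$ and the exponent $p$ are as in the introduction. Moreover,
$\Cp(\{x_0\})>0$ and $U$ is an open set with $\bdy U=\{x_0\}$.
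\end{ass}

We use the Newtonian space $\Np$, the Sobolev capacity $\Cp$ and the minimal
$p$-weak upper gradient $g_u$ as in \cite{BBbook} and \cite{BB}. Recall that
$g_u=g_v$ a.e.\ in $\{u=v\}$. The mean value of $u$ over $B$ is $u_B$. We write
$a\lesssim b$ if $a\le Cb$ with $C$ depending only on the fixed data, and
$a\simeq b$ if $a\lesssim b\lesssim a$.

A function $u\in\Nploc(\Om)$ is a \emph{$Q$-quasiminimizer} in $\Om$ if
\[
\int_{\phi\ne0}g_u^p\,d\mu\le Q\int_{\phi\ne0}g_{u+\phi}^p\,d\mu
\]
for all $\phi\in\Np_0(\Om)$. Restricting to $\phi\ge0$ or to $\phi\le0$ defines
\emph{$Q$-quasisuperminimizers} and \emph{$Q$-quasisubminimizers},
respectively. Continuous $Q$-quasiminimizers are called
\emph{$Q$-quasiharmonic}, and we omit $Q$ when its value is unspecified. It is
enough to test with $\phi$ compactly supported in $\Om$, see
A.~Bj\"orn~\cite{AB}. If $u$ is a $Q$-quasisubminimizer, then so is $(u-a)_+$
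for every constant $a$.

We need the following known facts. They hold under our local assumptions by
\cite{BBsemi}, with constants $\la\ge1$, $q>0$ and $C$ that are uniform for
points and balls $B$ in a fixed bounded set. In (F2), $q$ and $C$ also depend
on $Q$.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item The measure is doubling, any points $x,y$ are joined by a curve of length
at most $\la d(x,y)$, and
$\int_B|u-u_B|^p\,d\mu\le Cr_B^p\int_{\la B}g_u^p\,d\mu$, where $r_B$ is the
radius of $B$.
\item (\cite{KS}, \cite{KM}) If $h\ge0$ is a $Q$-quasisuperminimizer in
$\la B$, then $((h^q)_B)^{1/q}\le C\essinf_Bh$. If $u$ is $Q$-quasiharmonic in
$\la B$, then $\sup_{\frac12B}u_+^p\le C(u_+^p)_B$, and
$\sup_Bu\le C\inf_Bu$ when $u\ge0$.
\item (\cite{KS}) Quasiminimizers have continuous representatives, and these
obey the maximum principle. Uniformly bounded families of $Q$-quasiharmonic
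functions are locally equicontinuous.
\item (\cite[Section~6]{KM}) A bounded limit of an increasing sequence of
$Q$-quasisuperminimizers is a $Q$-quasisuperminimizer. Hence, by subtracting
small constants, locally uniform limits of $Q$-quasiharmonic functions are
$Q$-quasiharmonic.
\end{enumerate}

All our nonconstant quasiharmonic functions come from the next lemma. It is a
two-obstacle version of an argument in Bj\"orn--Martio~\cite[Lemma~6.3]{BM}.

\begin{lem}\label{lem-sandwich}
Let $v_1,v_2\ge0$ be $Q$-quasisubminimizers in $U$ with $v_1+v_2\le1$. Then
there is a $Q$-quasiharmonic function $u$ in $U$ with $v_1\le u\le1-v_2$ a.e.
\end{lem}

\begin{proof}
Exhaust $U$ by open sets $U_j\Subset U$. Let $u_j$ minimize the $p$-energy in
$U_j$ among all $w$ with $w-v_1\in\Np_0(U_j)$ and $v_1\le w\le1-v_2$. This
double obstacle problem is solvable since $U_j$ is bounded and
$\Cp(X\setm U_j)>0$, see \cite[Theorem~4.2]{BBobst}. Let $w=u_j+\phi$, where
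$0\ge\phi\in\Np_0(U_j)$. Comparing first $u_j$ with $\max\{w,v_1\}$, and then
$v_1$ with $\min\{w,v_1\}$, gives
\[
\int_{\phi\ne0}g_{u_j}^p\,d\mu
\le\int_{\phi\ne0,\,w\ge v_1}g_w^p\,d\mu+\int_{w<v_1}g_{v_1}^p\,d\mu
\le Q\int_{\phi\ne0}g_w^p\,d\mu.
\]
For $\phi\ge0$ we use the upper obstacle in the same way. Splitting a general
$\phi$ into its positive and negative parts shows that $u_j$ is a
$Q$-quasiminimizer in $U_j$. By (F3) and (F4), a subsequence of the continuous
representatives converges to the required function.
\end{proof}

\section{The conformal metric near $x_0$}\label{sect-metric}

We keep the notation \eqref{eq-def} and put
\[
D(x,L)=\{y\in U:k(x,y)<L\}\quad\text{and}\quad\ell(x)=|x|\sigma(|x|).
\]
A statement holds for $x$ \emph{near} $x_0$ if it holds for all $x\in U$ with
$|x|$ small enough. How small may depend on the radii of the $k$-balls in the
statement, but not on the functions involved.

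Near $x_0$, the doubling property shows that $\sigma$ changes by a bounded
factor on each interval $[t,2t]$. Moreover,
\begin{equation}\label{eq-ell}
\sigma(|x|)^p\mu(B(x_0,|x|))=\ell(x)\simeq\int_{|x|/2}^{|x|}\sigma\,dt
\quad\text{and}\quad
\frac{|x|^p}{\mu(B(x_0,|x|))}=\ell(x)^{p-1}.
\end{equation}
Summing over dyadic annuli gives
$\int_{r<|x|<r'}\sigma(|x|)^p\,d\mu\lesssim\int_r^{r'}\sigma\,dt$ for
$2r\le r'\le1$. If $\int_0^1\sigma\,dt$ were infinite, then the functions
$\min\{1,m^{-1}(\int_{|x|}^1\sigma\,dt)_+\}$, $m\to\infty$, would therefore
show that $\Cp(\{x_0\})=0$, cf.\ \cite[Section~5]{BBL}. So $R$ is finite. Near
$x_0$ we have $\ell\lesssim R$ and $\om\lesssim1/|x|$, and $R$ changes by a
bounded factor when $|x|$ is doubled. Also,
\begin{equation}\label{eq-vol}
\int_{a\le R\le ea}\om^p\,d\mu\lesssim a^{1-p}\quad\text{for small }a>0.
\end{equation}
Since $\om$ is an upper gradient of $\log R$ in $U$,
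\begin{equation}\label{eq-logR}
|\log R(x)-\log R(y)|\le k(x,y).
\end{equation}
In the component of $U$ containing $x$, the function $k(x,\cdot)$ is locally
Lipschitz by (F1) and has $\om$ as an upper gradient. Hence $D(x,L)$ is open,
and $D(x,L)\Subset U$ for $x$ near $x_0$. The sets $D(y,1)$, $y\in V$, cover
$U\cap B(x_0,1)$, and $V\setm B(x_0,r)$ is finite for every $r>0$ by
compactness.

Let $B_x=B(x,c|x|)$ and $\Bh_x=5\la B_x$. By (F1), we can fix $c>0$ so small
that, for $x$ near $x_0$, we have $\Bh_x\subset U\cap B(x,\frac12|x|)$ and
\begin{equation}\label{eq-whitney}
k(x,y)\le\min\biggl\{\frac15,\frac{\ell(x)}{R(x)}\biggr\}
\quad\text{for }y\in\Bh_x.
\end{equation}
If $B_x\cap B_y\ne\varnothing$, then $B_y\subset5B_x$. When $R$ decays slowly,
a $k$-ball of radius $1$ contains unboundedly many disjoint balls $B_y$. The
next lemma shows that it still behaves like a single one.

\begin{lem}\label{lem-geom}
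\begin{enumerate}
\item If $x$ and $y$ are joined by a curve in $U$ on which $a\le R\le b$, with
$b$ small, then $k(x,y)\lesssim b/a$. In particular, there is $C_0$ such that
each $D(x,C_0)$, with $x$ near $x_0$, contains a point $y$ with
$R(y)=R(x)/e$.
\item There is $N$ such that $V\cap D(x,L)$ has at most $N(2L+1)$ points for
all $x\in U$ and $L>0$.
\item Let $L>0$. For $x$ near $x_0$, $u\in\Nploc(U)$ and $y\in D(x,L)$,
\begin{align}
|u_{B_x}-u_{B_y}|&\le C_LR(x)^\be
 \biggl(\int_{D(x,L+1/2)}g_u^p\,d\mu\biggr)^{1/p},\label{eq-P1}\\
\int_{D(x,L)}|u|^p\om^p\,d\mu&\le
 C_L\biggl(R(x)^{1-p}|u_{B_x}|^p+\int_{D(x,L+1/2)}g_u^p\,d\mu\biggr).
 \label{eq-P2}
\end{align}
Here $u$ only needs to be defined in $D(x,L+\frac12)$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a set $S$ of points near $x_0$ \emph{sparse} if the balls $\frac15B_z$,
$z\in S$, can be split into two pairwise disjoint families. By doubling, $S$
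has boundedly many points in each dyadic annulus around $x_0$. So the balls
$\Bh_z$, $z\in S$, have bounded overlap, and \eqref{eq-ell} gives
\begin{equation}\label{eq-sparse}
\sum_{z\in S}\ell(z)\lesssim\sup_SR.
\end{equation}
A \emph{chain} along a curve from $x$ to $y$ is a shortest sequence
$x=x_1,\dots,x_m=y$ of points on the curve with
$B_{x_i}\cap B_{x_{i+1}}\ne\varnothing$. Its nonconsecutive balls are disjoint,
so it is sparse. By \eqref{eq-whitney},
\begin{equation}\label{eq-chain}
k(x,y)\le\sum_i\frac{\ell(x_i)}{R(x_i)}.
\end{equation}

(a) The first claim follows from \eqref{eq-sparse} and \eqref{eq-chain}. For
the second, follow a curve of length at most $\la|x|$ from $x$ towards $x_0$
until $R$ first equals $R(x)/e$. On this part, $R\simeq R(x)$.

(b) Let $x$ be near $x_0$. Follow a curve from $x$ towards $x_0$ until its
$k$-distance from $x$ first equals $\frac14$, and take a chain along this part.
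Its balls lie in $D(x,\frac12)$, so \eqref{eq-chain} and \eqref{eq-ell} give
\[
\frac14\le\sum_i\frac{\ell(x_i)}{R(x_i)}
\simeq R(x)^{p-1}\sum_i\int_{B_{x_i}}\om^p\,d\mu
\le2R(x)^{p-1}\int_{D(x,1/2)}\om^p\,d\mu.
\]
The sets $D(x,\frac12)$, $x\in V$, are disjoint. By \eqref{eq-vol} and
\eqref{eq-logR}, the number of points in $V\cap\{a\le R\le ea\}$ is thus
bounded for small $a$, and hence for all $a>0$. Now use \eqref{eq-logR} again.

(c) Take a chain along a curve in $D(x,L)$ from $x$ to $y$. By (F1) and
\eqref{eq-ell},
\[
|u_{B_x}-u_{B_y}|\lesssim
\sum_i\ell(x_i)^\be\biggl(\int_{\Bh_{x_i}}g_u^p\,d\mu\biggr)^{1/p}.
\]
H\"older's inequality and \eqref{eq-sparse} give \eqref{eq-P1}. Next, cover
$D(x,L)$ by balls $B_z$ with $z$ in a sparse set $S\subset D(x,L)$, using the
$5$-covering lemma. Since $\om\lesssim1/|z|$ in $B_z$, (F1) yields
\[
\int_{B_z}|u|^p\om^p\,d\mu\lesssim
\int_{\Bh_z}g_u^p\,d\mu+|u_{B_z}|^p\frac{\ell(z)}{R(z)^p}.
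\]
Summing over $S$ and using \eqref{eq-sparse} and \eqref{eq-P1} proves
\eqref{eq-P2}.
\end{proof}

\section{Quasiminimizers in conformal balls}\label{sect-est}

\begin{lem}\label{lem-Cacc}
Let $0<a<b$, let $x$ be near $x_0$ and let $\psi\ge0$ be a
$Q$-quasisubminimizer in $D(x,b)$. Then, with $C$ depending only on $p$ and
$Q$,
\[
\int_{D(x,a)}g_\psi^p\,d\mu\le\frac{C}{(b-a)^p}\int_{D(x,b)}\psi^p\om^p\,d\mu.
\]
\end{lem}

\begin{proof}
Let $E(t)=\int_{D(x,t)}g_\psi^p\,d\mu$ and $a\le s<t\le\frac12(a+b)$. Testing
with $-\zeta\psi$, where $\zeta=\min\{1,(t-k(x,\cdot))_+/(t-s)\}$, gives
\[
E(s)\le2^pQ\biggl(E(t)-E(s)+\frac1{(t-s)^p}\int_{D(x,b)}\psi^p\om^p\,d\mu\biggr).
\]
Add $2^pQE(s)$ to both sides and divide by $1+2^pQ$. The coefficient of $E(t)$
is then less than $1$, and the standard iteration lemma
\cite[Lemma~6.1]{Gi} applies.
\end{proof}

\begin{lem}[Harnack inequality]\label{lem-Harnack}
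Let $L>0$, let $x$ be near $x_0$ and let $h\ge0$ be a $Q$-quasisuperminimizer
in $D(x,L+1)$. Then
\[
\essinf_{B_y}h\le C\essinf_{B_z}h\quad\text{for }y,z\in D(x,L).
\]
If $h$ is $Q$-quasiharmonic, then also $h(y)\le Ch(z)$. The constant $C$ is
independent of $x$ and $h$.
\end{lem}

\begin{proof}
By (F2) there is $C_1$ such that, whenever $t>C_1\essinf_{B_z}h$, we have
$h\le t$ on at least half of $B_z$. Fix such a $t$, and suppose that
$h\ge2^nt$ a.e.\ in $B_y$ for an integer $n\ge1$. The function
$F=\min\{(\log_2(h/t))_+,n\}$ satisfies $F_{B_y}-F_{B_z}\ge n/2$. By
Lemma~\ref{lem-Cacc} and \eqref{eq-vol},
\[
\int_{D(x,L+1/2)}g_F^p\,d\mu
\lesssim\sum_{i=1}^n(2^it)^{-p}\int_{D(x,L+1/2)}g_{(2^it-h)_+}^p\,d\mu
\lesssim nR(x)^{1-p}.
\]
Now \eqref{eq-P1} gives $n^p\lesssim n$, so $n$ is bounded. This proves the
first claim, and the second follows from it and (F2).
\end{proof}

The next lemma is the source of the drift condition (T3).

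\begin{lem}\label{lem-compare}
For every $\eta>0$ and $Q\ge1$ there is $M$ such that the following holds for
$x$ near $x_0$. If $u$ is $Q$-quasiharmonic in $U$ and $u\le R^\be$ in
$D(x,M)$, then $u(x)\le\eta R(x)^\be$.
\end{lem}

\begin{proof}
Let $\psi=u_+$ and $M=2(nC_0+1)$, where $n\ge1$ is an integer. The implicit
constants below do not depend on $n$. As $D(x,M)$ is covered by at most $2M+1$
sets of the form in \eqref{eq-vol}, Lemma~\ref{lem-Cacc} gives
\[
\int_{D(x,M/2)}g_\psi^p\,d\mu\lesssim M^{-p}\int_{D(x,M)}R^{p-1}\om^p\,d\mu
\lesssim M^{1-p}.
\]
By Lemma~\ref{lem-geom}(a) there are $y_0=x,y_1,\dots,y_n$ with
$k(y_i,y_{i+1})<C_0$ and $R(y_i)=e^{-i}R(x)$. Applying \eqref{eq-P1} with
$L=C_0$ at each of them, we get
\[
\psi_{B_x}\lesssim\psi_{B_{y_n}}+M^{-\be}\sum_{i=0}^{n-1}R(y_i)^\be
\lesssim(e^{-n\be}+M^{-\be})R(x)^\be.
\]
By (F2), (F1) and \eqref{eq-ell}, we also have
$\psi(x)\lesssim\psi_{B_x}+M^{-\be}R(x)^\be$. It remains to choose $n$ large.
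\end{proof}

\section{Traps and Theorem~\ref{thm-main}}\label{sect-traps}

Theorem~\ref{thm-main} rests on the following result, in which no parabolicity
is assumed.

\begin{thm}\label{thm-limit}
All bounded quasiharmonic functions in $U$ have limits at $x_0$ if and only if
any two traps in $V$ intersect.
\end{thm}

We write $Pf(x)=\sum_yP(x,y)f(y)$, and $\nu_x$ for the uniform probability
distribution on $V\cap D(x,4)$. Each implication needs one lemma. The first
turns a quasiharmonic function into a subharmonic function for a Markov chain.

\begin{lem}\label{lem-kernel}
Let $u$ be a bounded quasiharmonic function in $U$, and let
$f(y)=\sup_{D(y,1)}u$ for $y\in V$. Then there are $\eps$, $M$ and transition
probabilities $P$ such that \textup{(T1)--(T3)} and $f(x)\le Pf(x)$ hold for
all $x\in V$ near $x_0$.
\end{lem}

\begin{proof}
Take $M_0$ from Lemma~\ref{lem-compare} with $\eta=1/(2e^2)$, and let
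$V_x=V\cap D(x,M_0+2)$. We claim that some probability distribution
$P_0(x,\cdot)$ on $V_x$ satisfies
\[
P_0f(x)\ge f(x)\quad\text{and}\quad P_0(R^\be)(x)\le\tfrac12R(x)^\be.
\]
If not, the convex hull of the finitely many points $(f(y),R(y)^\be)$,
$y\in V_x$, is disjoint from the closed quadrant
$[f(x),\infty)\times(-\infty,\frac12R(x)^\be]$. Separating these sets strictly,
we find $s,t\ge0$ and $a$ such that
\begin{equation}\label{eq-sep}
sf(y)-tR(y)^\be<a<sf(x)-\tfrac12tR(x)^\be\quad\text{for }y\in V_x.
\end{equation}
Since the inequalities are strict, we may assume that $t>0$, and then that
$t=1$. Each point of $D(x,M_0+1)$ lies in $D(y,1)$ for some $y\in V_x$. Hence
$su-a\le eR^\be$ in $D(x,M_0+1)$, by \eqref{eq-logR}. Lemma~\ref{lem-compare},
applied to $(su-a)/e$, gives
\[
su(z)-a\le e\eta R(z)^\be\le\tfrac12R(x)^\be\quad\text{for }z\in D(x,1).
\]
This contradicts the second inequality in \eqref{eq-sep}, and the claim
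follows.

Next let $m=\sup_{D(x,5)}u$, and let $x'$ maximize $f$ on $V\cap D(x,6)$, so
that $f(x')\ge m$. Lemma~\ref{lem-Harnack}, applied to $m-u$, gives $H\ge1$
such that $m-f(y)\le H(m-f(x))$ for $y\in V\cap D(x,4)$. The inequality remains
true when $m$ is increased to $f(x')$. Therefore the distribution
\[
P_1(x,\cdot)=H^{-1}\nu_x+(1-H^{-1})\chi_{\{x'\}}
\]
satisfies $P_1f(x)\ge f(x)$. Finally, let $P=(1-\tau)P_0+\tau P_1$ with
$\tau=e^{-6}/4$. Then $Pf(x)\ge f(x)$ and $P(R^\be)(x)\le\frac34R(x)^\be$.
Condition (T2) is clear, and (T1) follows from Lemma~\ref{lem-geom}(b). At the
other points of $V$ we choose $P$ arbitrarily.
\end{proof}

The second lemma goes in the opposite direction.

\begin{lem}\label{lem-sub}
Let $\eps$ and $M$ be as in Definition~\ref{def-trap}, and $L=M+1$. Let
$f:V\to[0,1]$ be such that $A=\{f>0\}$ lies in a sufficiently small
neighbourhood of $x_0$, depending on $M$. Assume that \textup{(T1)--(T3)} and
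$f\le Pf$ hold in $A$. Then there is a quasisubminimizer $v:U\to[0,1]$ such
that
\begin{equation}\label{eq-v-lower}
v\ge f(y)\text{ in }D(y,L)\quad\text{for every }y\in V,
\end{equation}
and such that whenever $v(z)>0$, there is $y\in A\cap D(z,2L+1)$ with
$f(y)\ge v(z)$.
\end{lem}

\begin{proof}
\emph{Step}~1. \emph{Construction of $v$.}
For $x\in A$, let $m_x$ be the minimum of $f$ on $V\cap D(x,4)$, and let $x'$
maximize $f$ on $V\cap D(x,M)$. Then $x'\in A$ and, by (T1) and (T2),
\begin{equation}\label{eq-onestep}
f(x)\le\eps m_x+(1-\eps)f(x').
\end{equation}
Let $h_x$ minimize the $p$-energy among the functions $h\in\Np(X)$ with
$0\le h\le1$ that equal $1$ in $D(x',1)$ and vanish outside $D(x,L+1)$. It is a
superminimizer in $D(x,L+1)$. By Lemma~\ref{lem-Harnack} there is $0<c_0<1$,
independent of $x$, such that $h_x\ge c_0$ a.e.\ in $D(x,L)$. After a change on
a set of capacity zero, this holds everywhere in $D(x,L)$.

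Let $\Phi$ be linear on $[0,c_0]$ and on $[c_0,1]$, with $\Phi(0)=0$,
$\Phi(c_0)=1-\eps$ and $\Phi(1)=1$. Put
\[
v_x=m_x+(f(x')-m_x)\Phi\circ h_x,
\]
and let $v(z)$ be the largest of $0$ and the numbers $v_x(z)$,
$x\in A\cap D(z,L+2)$. By \eqref{eq-onestep}, $v_x\ge f(x)$ in $D(x,L)$, which
gives \eqref{eq-v-lower}. The last claim of the lemma follows from
$v_x\le f(x')$.

The terms with $L+1\le k(x,z)<L+2$ do not affect $v(z)$. Indeed, follow a curve
from $x$ to $z$ with $\int\om\,ds<L+2$ until this integral equals $3$, and
choose $y\in V$ at $k$-distance less than $1$ from the point reached. Then
$k(x,y)<4$ and $k(y,z)<L$. So $v_x(z)=m_x\le f(y)$, and $f(y)$ is either $0$ or
at most $v_y(z)$. Consequently, in $D(z,\frac12)$ the function $v$ is the
maximum of $0$ and the finitely many $v_x$ with $k(x,z)<L+\frac32$. Thus
$v\in\Nploc(U)$.

Let $0\le\phi\in\Np_0(U)$ have compact support in $U$, and put $w=v-\phi$ and
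$W=\{\phi>0\}$. We must show that
\begin{equation}\label{eq-goal}
\int_Wg_v^p\,d\mu\lesssim\int_Wg_w^p\,d\mu.
\end{equation}
Replacing $\phi$ by $\min\{\phi,v\}$ keeps the left-hand side and does not
increase the right-hand side, so we may assume that $w\ge0$. For $y\in V$ let
\[
\psi_y=(f(y)-w)_+,\quad a(y)=\frac{(\psi_y)_{B_y}}{R(y)^\be}
\quad\text{and}\quad
b(y)=\biggl(\int_{W\cap D(y,L+1)}g_w^p\,d\mu\biggr)^{1/p}.
\]
For $y\notin A$ we have $\psi_y=0$ and $a(y)=0$. By \eqref{eq-v-lower},
$\psi_y$ vanishes in $D(y,L)\setm W$. Hence $a$ has finite support and
\begin{equation}\label{eq-gpsi}
g_{\psi_y}\le g_w\chi_W\quad\text{a.e.\ in }D(y,L).
\end{equation}

\emph{Step}~2. \emph{We show that}
\begin{equation}\label{eq-ab}
\sum_{y\in V}a(y)^p\lesssim\sum_{y\in V}b(y)^p\lesssim\int_Wg_w^p\,d\mu.
\end{equation}
The second inequality follows from Lemma~\ref{lem-geom}(b). For $x\in A$,
convexity and $f(x)\le Pf(x)$ give $\psi_x\le\sum_yP(x,y)\psi_y$ pointwise.
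Average over $B_x$, and use \eqref{eq-P1} in $D(y,M)$ together with
\eqref{eq-gpsi} to replace $(\psi_y)_{B_x}$ by $(\psi_y)_{B_y}$. The result is
\[
a\le Ta+CTb,\quad\text{where }
T(x,y)=\chi_A(x)P(x,y)\frac{R(y)^\be}{R(x)^\be}.
\]
By (T3), the row sums of $T^n$ are at most $(1-\eps)^n$. By (T2) and
Lemma~\ref{lem-geom}(b), each column of $T^n$ has at most $N(2nM+1)$ nonzero
entries. Schur's test therefore gives
\[
\|T^n\|_{\ell^p(V)\to\ell^p(V)}\le(N(2nM+1))^{1/p}(1-\eps)^n,
\]
which is summable in $n$. Since $a\le T^na+C\sum_{i=1}^nT^ib$ and
$a\in\ell^p(V)$, letting $n\to\infty$ proves \eqref{eq-ab}.

\emph{Step}~3. \emph{Proof of \eqref{eq-goal}.}
Fix $x\in A$ with $m_x<f(x')$, and let
\[
\zeta=\min\{1,(2-k(x',\cdot))_+\}\quad\text{and}\quad
w_x=\min\{v_x,\max\{w+\zeta\psi_{x'},m_x\}\}.
\]
Then $m_x\le w_x\le v_x$, and $w_x=v_x$ both in $D(x',1)$ and outside
$D(x,L+1)$. Thus $\Phi^{-1}((w_x-m_x)/(f(x')-m_x))$ competes with $h_x$, and
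differs from it exactly on
\[
W_x:=\{w_x<v_x\}\subset W\cap D(x,L+1).
\]
We have $g_{w_x}\le2g_w+\psi_{x'}\om\chi_{D(x',2)}$ a.e.\ in $W_x$. Since
$\Phi$ is bi-Lipschitz, the minimality of $h_x$, followed by \eqref{eq-P2} and
\eqref{eq-gpsi}, gives
\begin{equation}\label{eq-local}
\int_{W_x}g_{v_x}^p\,d\mu\lesssim\int_{W_x}g_{w_x}^p\,d\mu
\lesssim b(x)^p+a(x')^p+b(x')^p.
\end{equation}

For a.e.\ $z\in W$ with $g_v(z)>0$, the value $v(z)$ lies outside the countable
set $f(V)\cup\{0\}$, and there is $x\in A$ with $v(z)=v_x(z)$ and
$g_v(z)=g_{v_x}(z)$. Then $m_x<v(z)<f(x')$, so $z\notin D(x',2)$ by
\eqref{eq-v-lower}. Hence $\zeta(z)=0$ and $z\in W_x$. The map $x\mapsto x'$
has bounded multiplicity by Lemma~\ref{lem-geom}(b). Summing \eqref{eq-local}
over $x$ and using \eqref{eq-ab} thus proves \eqref{eq-goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-limit}]
Suppose first that $u$ is a bounded quasiharmonic function in $U$ with no limit
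at $x_0$. We may assume that its lower and upper limits there are $0$ and $1$.
Let $f$ and $P$ be as in Lemma~\ref{lem-kernel}. For $\de>0$ and small $r>0$,
put
\[
A=\{x\in V:R(x)<r\text{ and }f(x)>1-\de\}.
\]
If $C$ is large, then the bounded function $F=(f-1+\de-CR^\be)_+$ vanishes
outside $A$. It is positive at some $x\in A$, because $\limsup_{y\to x_0}f(y)=1$,
and $F\le PF$ in $A$. Iterating this inequality shows that the chain started at
$x$ stays in $A$ for $n$ steps with probability at least $F(x)/\sup F$, for
every $n$. So $A$ is a trap.

In the same way, $1-u$ gives a trap $A'$. Choose $r$ so small that $u>-\de$ in
$D(x,2)$ when $R(x)<r$. If $x\in A\cap A'$, then $u+\de$ takes in $D(x,1)$ both
a value above $1$ and a value below $2\de$. For small $\de$ this contradicts
Lemma~\ref{lem-Harnack}, so the two traps are disjoint.

Conversely, let $A_1$ and $A_2$ be disjoint traps, with transition
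probabilities $P_1$ and $P_2$ and common constants $\eps$ and $M$. Let $F_i(x)$
be the probability that the $i$th chain, started at $x$, is always in $A_i$.
Then $F_i=P_iF_i$ in $A_i$, $F_i=0$ elsewhere, and $s_i:=\sup F_i>0$. Moreover,
\[
\limsup_{V\ni x\to x_0}F_i(x)=s_i.
\]
Otherwise, for small $t>0$, the function $F=F_i-tR^\be$ would attain a positive
maximum at a point of $A_i$, although $F<P_iF$ there by (T3).

For large $C$, the functions $f_i=(F_i/s_i-CR^\be)_+$ therefore satisfy the
assumptions of Lemma~\ref{lem-sub} and have upper limit $1$ at $x_0$. Let $v_1$
and $v_2$ be the resulting quasisubminimizers. We claim that the sets
$\{v_i>1-\tau\}$ are disjoint when $\tau>0$ is small. A common point would give
$y_i\in A_i$ with $f_i(y_i)>1-\tau$ and $k(y_1,y_2)<4L+2$. One can pass from
$y_1$ to $y_2$ within $V$ in at most $n$ steps of $k$-length less than $4$,
where $n$ depends only on $L$. Now
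\[
\eps(1-f_1(y))\le1-f_1(x)\quad\text{if }x,y\in V\text{ and }k(x,y)<4.
\]
This is trivial if $f_1(x)=0$, and otherwise follows from (T1) and
$f_1(x)\le P_1f_1(x)$. As $f_1(y_2)=0$, we get $\eps^n\le1-f_1(y_1)<\tau$. So
the claim holds with $\tau=\eps^n$.

Lemma~\ref{lem-sandwich}, applied to $(v_i-1+\tau)_+/\tau$, gives a
quasiharmonic function $u:U\to[0,1]$. By \eqref{eq-v-lower}, its upper and
lower limits at $x_0$ are $1$ and $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Theorem~\ref{thm-BB}, each of (a)--(c) is equivalent to (i), (ii) and the
validity of (iii)$_Q$ for all $Q$. Assume (ii). Since $\Cp(\bdy G)>0$ by
\cite[Lemma~3.8]{BB}, the point $x_0$ is unique, belongs to $\bdy G$ and has
positive capacity. The set $U=\overline G\setm\{x_0\}$ is open by
\cite[Lemma~3.9]{BB}, so $\bdy U=\{x_0\}$. As $\Cp(U\setm G)=0$, bounded
$Q$-quasiharmonic functions in $G$ extend to such functions in $U$, see
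\cite[Theorem~3.4]{BB}. Since $G$ is dense in $U$, condition (iii)$_Q$ is the
same for $G$ and for $U$. Now apply Theorem~\ref{thm-limit}.
\end{proof}

\begin{remark}
The same argument applies to the characterization of the Liouville property in
\cite[Theorem~1.10]{BB}, where $G$ is any nonempty open set with
$\Cp(X\setm G)>0$. For the class of all bounded quasiharmonic functions, the
limit condition there can also be replaced by the condition on traps.
\end{remark}

\section{Series tests and Proposition~\ref{prop-series}}\label{sect-series}

\begin{proof}[Proof of Proposition~\ref{prop-series}]
As above, we may replace $G$ by $U$. Suppose that a bounded $Q$-quasiharmonic
function $u$ in $U$ has lower limit $0$ and upper limit $1$ at $x_0$. We only
consider large indices. Let $M_j=\max_{S_j}u$ and $m_j=\min_{S_j}u$. By the
maximum principle, $u\le\max\{M_i,M_j\}$ between $S_i$ and $S_j$. It follows
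that $M_j$ is eventually monotone and tends to $1$. Similarly, $m_j\to0$.

Let $n_j=\lceil\Delta_j\rceil+3$, and assume that $n_j\le j/2$. The function
\[
h=\max\{M_{j-n_j},M_{j+n_j}\}-u
\]
is nonnegative between $S_{j-n_j}$ and $S_{j+n_j}$. Join a maximum point and a
minimum point of $u|_{S_j}$ by a curve with $\int\om\,ds<\Delta_j+1$. Along it,
apply Lemma~\ref{lem-Harnack}, with $L=1$ and constant $H\ge1$, at most $n_j$
times. This gives
\[
\frac12\le\max_{S_j}h\le H^{n_j}\min_{S_j}h
\le H^{n_j}\sum_{|i-j|\le n_j}|M_{i+1}-M_i|.
\]
Summing over these $j$, we obtain
\[
\sum_j(eH)^{-n_j}\le2\sum_i|M_{i+1}-M_i|\sum_je^{-|i-j|}<\infty.
\]
The terms with $n_j>j/2$ are dominated by a geometric series. Hence
$\sum_je^{-s\Delta_j}<\infty$ for $s=1+\log H$.
\end{proof}

\begin{remark}\label{rmk-annular}
Suppose that $U$ is sequentially annularly quasiconvex at $x_0$ with radii
$r_i$, as in \cite[Definition~9.1]{BB}. Since $\om\lesssim1/|x|$, the sets
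$U\cap\bdy B(x_0,r_i)$ have bounded $k$-diameters. Let $j$ be the largest
integer with $e^{-j}\ge\int_0^{r_i}\sigma\,dt$. By the proof of
Lemma~\ref{lem-geom}(a), every point of $S_j$ is at bounded $k$-distance from
$U\cap\bdy B(x_0,r_i)$. So $\liminf_j\Delta_j<\infty$, and the series diverges
for every $s$. For this conclusion it is already enough that, for example,
$\Delta_j=o(\log j)$.
\end{remark}

The following test says that $A$ is a trap if moving towards $x_0$ within $A$
leads away from $V\setm A$, with summably many exceptions.

\begin{prop}\label{prop-trap-test}
Let $\varnothing\ne A\subsetneq V$ and $\rho(x)=k(x,V\setm A)$. Let
$\pi:A\to A$ be such that $k(x,\pi(x))$ is bounded and
$R(\pi(x))\le\frac12R(x)$. Put $S=\{x\in A:\rho(\pi(x))<\rho(x)+1\}$. If
$\sum_{x\in S}e^{-s\rho(x)}<\infty$ for some $s>0$, then $A$ is a trap.
\end{prop}

\begin{proof}
Let $F=e^{-s\rho}$, and $P(x,\cdot)=\tau\nu_x+(1-\tau)\chi_{\{\pi(x)\}}$ for
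$x\in A$. Choose $\tau>0$ so that $\tau e^4+2^{-\be}<1$ and
$\tau e^{4s}+e^{-s}\le1$. Then (T1)--(T3) hold and $PF\le F+CF\chi_S$ in $A$.
Let $\Gamma(x,y)$ be the expected number of visits to $y$ before leaving $A$,
starting at $x$. By (T3), $\sum_y\Gamma(x,y)R(y)^\be\le R(x)^\be/\eps$. Hence
$\Gamma(x,y)\le\Gamma(y,y)\le1/\eps$, and $\Gamma(x,y)\to0$ as $x\to x_0$.
Since $F=1$ outside $A$, the probability of ever leaving $A$ is at most
\[
F(x)+C\sum_{y\in S}\Gamma(x,y)F(y).
\]
Let $x$ run through an orbit of $\pi$. The sum tends to $0$ by dominated
convergence. Also $\liminf F(x)=0$, because either the orbit meets $S$
infinitely often or $\rho\to\infty$ along it. So the bound is less than $1$ for
some $x$.
\end{proof}

\section{Ladders and Theorem~\ref{thm-ladder}}\label{sect-ladder}

The spaces in the last two sections are geodesic, and their arc length measures
satisfy $\mu(B(x,r))\le Cr$. By \cite[Proposition~11.1]{BB}, such a space is
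Ahlfors $1$-regular and supports a global $1$-Poincar\'e inequality, with
constants depending only on $C$. For ladders we can take $C=8$, because almost
every sphere around $0$ has at most four points. In these spaces, points have
positive capacity and $g_u=|u'|$ a.e.\ on each edge.

\begin{lem}\label{lem-growth}
Let $u\in C([0,l])$ be $Q$-quasiharmonic in $(0,l)$, and let $\al$ be as in
\eqref{eq-alpha}. Then, with $c>0$ depending only on $p$ and $Q$,
\[
|u(t)-u(0)|\ge c(t/l)^\al|u(l)-u(0)|\quad\text{for }0<t\le l.
\]
\end{lem}

\begin{proof}
If $Q=1$, then $u$ is affine. Let $Q>1$, so that $\al>1$ and $Q<\al^{p-1}$. By
the maximum principle, $u$ is monotone, and we may assume that it is
nondecreasing with $u(0)=0$. Comparison with affine functions shows that
$E(t):=\int_0^t(u')^p\,ds$ satisfies $t^{p-1}E\le Qu^p$. Put
\[
H(t)=t^{-p\al}(\al^{p-1}u(t)^p-t^{p-1}E(t)).
\]
By \eqref{eq-alpha} and Young's inequality, we have a.e.
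\begin{align*}
t^{p\al+1}H'&=-p(\al u)^p+(1+p(\al-1))t^{p-1}E+p(\al u)^{p-1}tu'-(tu')^p\\
&\le-(p-1)(\al u)^p+p(\al u)^{p-1}tu'-(tu')^p\le0.
\end{align*}
Hence
$\al^{p-1}t^{-p\al}u(t)^p\ge H(t)\ge H(l)\ge(\al^{p-1}-Q)l^{-p\al}u(l)^p$.
\end{proof}

The next lemma lets us join power functions at vertices without increasing $Q$.

\begin{lem}\label{lem-calib}
Let $v(s)=a+bs^\al$ on $I=[s_0,s_1]\subset(0,\infty)$, where $b>0$ and $\al$ is
as in \eqref{eq-alpha}. For $0\le\phi\in\Np(I)$ put
\[
J(s)=pQ\int_0^{\phi(s)}\biggl(\frac{v'(s)}{\al}+\frac ts\biggr)^{p-1}dt.
\]
Then
\[
\int_{\phi>0}(Q|v'+\phi'|^p-|v'|^p)\,ds\ge J(s_1)-J(s_0).
\]
\end{lem}

\begin{proof}
We may take $a=0$. With $w=v+\phi$, we then have $J=Qs^{1-p}(w^p-v^p)$. Young's
inequality gives
\[
(s^{1-p}w^p)'=p(w/s)^{p-1}w'-(p-1)(w/s)^p\le|w'|^p,
\]
while $Q(s^{1-p}v^p)'=|v'|^p$ by \eqref{eq-alpha}. So $J'\le Q|w'|^p-|v'|^p$
a.e. Also $J'=0$ a.e.\ in $\{\phi=0\}$, since $J$ vanishes there. Now
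integrate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ladder}]
By Theorem~\ref{thm-BB}, we have to decide when all bounded $Q$-quasiharmonic
functions in $U=X\setm\{0\}$ are constant.

Assume first that the series diverges, and let $u$ be such a function. The set
\[
Y_n=[-z_0,-z_n]\cup[z_n,z_0]\cup\ga_1\cup\dots\cup\ga_n
\]
has boundary $\{\pm z_n\}$. By the maximum principle, the oscillation of $u$ on
$Y_n$ is $d_n=|u(z_n)-u(-z_n)|$, which is thus bounded and nondecreasing in
$n$. Fix $n$ and suppose, by symmetry, that $u(z_n)=\min_{Y_n}u$. The function
$h=u-\min_{Y_{n+1}}u$ is nonnegative in $B(z_n,\frac12z_n)\subset Y_{n+1}$. Let
$y\in\ga_n$ be at distance $z_n/(4\la)$ from $z_n$. Lemma~\ref{lem-growth} on
$\ga_n$ and the Harnack inequality in (F2) give
\[
\eps_n^\al d_n\lesssim u(y)-u(z_n)\le h(y)\lesssim h(z_n)\le d_{n+1}-d_n.
\]
So $\sum_n\eps_n^\al d_n<\infty$, which forces $d_n=0$ for all $n$. Hence $u$
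is constant.

Assume now that the series converges. Let $\ka=2^{1/(p-1)}$, and choose $m\ge1$
so that $\eps_n\le1/(2\ka)$ for $n\ge m$. For $n\ge m-1$ put
\[
s_n=\sum_{i=n+1}^\infty\ka^{i-n-1}l_i\le2z_n.
\]
Then $s_{n-1}=\ka s_n+l_n$ for $n\ge m$.

Let $Y$ be the tree formed by the segment $(0,z_m]$ and the following
\emph{teeth}: the half of $\ga_n$ that starts at $z_n$, for each $n\ge m$, and
the segment $[z_m,z_{m-1}]$. Orient its edges away from $0$. Each vertex $z_n$,
$n\ge m$, has one incoming edge $[z_{n+1},z_n]$ and two outgoing edges of length
$l_n$. Parametrize both outgoing edges by arc length over
$[\ka s_n,s_{n-1}]$. The incoming edge then ends at the parameter value $s_n$.

We define a continuous function $v$ on $Y$ which has the form $a+bs^\al$, with
$b>0$, on each edge. On a tooth at $z_n$, choose $b$ so that $v$ increases by
$1$ along the tooth. Then $b\le l_n^{-\al}$, so the initial slope $t_n$ of $v$
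on this tooth satisfies
\[
t_n\le\al(\ka s_n)^{\al-1}l_n^{-\al}\lesssim\eps_n^\al/z_n.
\]
On $[z_{n+1},z_n]$, choose $b$ so that the slope at $z_n$, which is the largest
slope on this edge, equals
\[
\tau_n=\sum_{i=m}^n\ka^{n-i+1}t_i.
\]
The total increase of $v$ along $(0,z_m]$ is at most
\[
\sum_{n\ge m}\tau_nl_{n+1}=\ka\sum_{i\ge m}t_is_i
\lesssim\sum_{i\ge m}\eps_i^\al<\infty.
\]
We can thus choose the additive constants so that $v$ is continuous and tends
to $0$ at the origin along $(0,z_m]$. Then $v\ge1$ at the tips of the teeth.
Let $\bar v=\min\{v,1\}$ on $Y$ and $\bar v=1$ on $U\setm Y$. This function is
locally Lipschitz in $U$.

We claim that $\bar v$ is a $Q$-quasisuperminimizer in $U$. Let $\phi\ge0$ be a
test function with compact support in $U$. By truncation we may assume that
$\bar v+\phi\le1$. Then $\phi$ vanishes outside $Y$ and at the tips, and
$\bar v=v$ where $\phi>0$. Apply Lemma~\ref{lem-calib} on each edge. At $z_n$,
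the incoming edge has parameter $s_n$ and slope $\tau_n$. Each outgoing edge
has parameter $\ka s_n$ and slope at most $\tau_n/\ka$. So the value of $J$ at
$z_n$ on each outgoing edge is at most $\ka^{1-p}=\frac12$ times its value on
the incoming edge. Summing over the finitely many edges that meet the support
of $\phi$ gives
\[
\int_{\phi>0}(Q|\bar v'+\phi'|^p-|\bar v'|^p)\,d\mu\ge0,
\]
as claimed.

Finally, apply Lemma~\ref{lem-sandwich} to $1-\bar v$ and its mirror image. We
obtain a bounded $Q$-quasiharmonic function in $U$ which, at the origin, tends
to $1$ along $(0,z_0]$ and to $0$ along $[-z_0,0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-interval}]
Formula \eqref{eq-alpha} defines an increasing bijection of $[1,\infty)$ onto
itself. Let $\al_0$ correspond to $Q_0$. The four sets are obtained by taking
$\eps_n$ to be, respectively,
\[
2^{-n},\quad\tfrac12n^{-1/\al_0},\quad\tfrac12(n\log^2(n+2))^{-1/\al_0}
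\quad\text{and}\quad\tfrac12.\qedhere
\]
\end{proof}

\section{Bi-Lipschitz instability and Theorem~\ref{thm-unstable}}
\label{sect-unstable}

Let $l_j=2^{-j^2}$, let $T=\{t_1,t_2,\dots\}$ be a set of integers with
$0=t_1<t_2<\dotsb$, and put $m_n=t_{n+1}-t_n$. Consider the graph with three
vertices $a_j$, $b_j$, $c_j$ on each \emph{level} $j\ge0$, and with the
following four edges of \emph{generation} $j$:
\begin{alignat*}{5}
&a_ja_{j+1},\quad&&b_jb_{j+1},\quad&&c_ja_{j+1},\quad&&c_jc_{j+1},
 \qquad&&\text{if }j\notin T,\\
&a_ja_{j+1},\quad&&b_jb_{j+1},\quad&&c_jb_{j+1},\quad&&a_jc_{j+1},
 \qquad&&\text{if }j\in T.
\end{alignat*}
Given $\La\ge1$, let the edge of generation $j$ ending at $c_{j+1}$ have length
$\La l_j$, and let the other three have length $l_j$. The completion $X_\La$ of
this graph in its length metric has one additional point $x_0$, and is compact
and geodesic. We equip it with the arc length measure.

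The map $X_\La\to X_{\La'}$ that is linear on each edge is
$\La'/\La$-bi-Lipschitz when $\La\le\La'$. In $X_1$, almost every sphere around
$x_0$ has at most four points. Hence $\mu(B(x,r))\le8\La r$ in $X_\La$, and the
remarks opening Section~\ref{sect-ladder} apply.

\begin{lem}\label{lem-X1}
There is $0<\theta<1$, depending only on $p$ and $Q$, such that if
$\sum_n\theta^{m_n}=\infty$, then all bounded $Q$-quasiharmonic functions in
$X_1\setm\{x_0\}$ are constant.
\end{lem}

\begin{proof}
Let $Y_j$ consist of level $j$ and all edges of generations less than $j$.
Suppose that $h$ is $Q$-quasiharmonic in $X_1\setm\{x_0\}$ and nonnegative on
$Y_j$. Let $xy$ be an edge from level $i<j$ to level $i+1$. As
$B(x,l_i)\subset Y_j$, (F2) shows that $h\lesssim h(x)$ at the point of this
edge at distance $l_i/(2\la)$ from $x$. Lemma~\ref{lem-growth} then gives
\begin{equation}\label{eq-theta}
h(x)\ge\theta h(y),
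\end{equation}
where $0<\theta<1$ depends only on $p$ and $Q$.

Let $u$ be bounded and $Q$-quasiharmonic in $X_1\setm\{x_0\}$, and let $o_j$ be
its oscillation on $Y_j$. The extrema of $u$ on $Y_j$ are attained on level
$j$. Let $j=t_{n+1}+1\le t_{n+2}$. From each vertex on level $t_n$ there is a
path to $b_j$ with $m_n+1$ edges, along which the level increases. Apply
\eqref{eq-theta} along these paths to $\max_{Y_j}u-u$ and to $u-\min_{Y_j}u$,
and add the results. This gives $o_j-o_{t_n}\ge\theta^{m_n+1}o_j$, and hence
\[
o_{t_{n+2}}-o_{t_n}\ge\theta^{m_n+1}o_{t_n}.
\]
The sequence $o_j$ is bounded and nondecreasing, so it must vanish if
$\sum_n\theta^{m_n}=\infty$.
\end{proof}

\begin{lem}\label{lem-XLa}
Let $0<\eta<1$, $\ka=3^{1/(p-1)}$ and $\La=\ka/\eta$. If
$\sum_n\eta^{m_n}<\infty$, then there is a nonconstant bounded $p$-harmonic
function in $X_\La\setm\{x_0\}$.
\end{lem}

\begin{proof}
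Let $q_j=\eta^{t-j}$, where $t$ is the least element of $T$ with $t\ge j$. Thus
$q_j=1$ for $j\in T$, and $q_j=\eta q_{j+1}$ otherwise. Put
\[
d_j=\frac{\ka l_j}{l_{j-1}}+q_{j+1}\chi_T(j)
\quad\text{and}\quad s_j=\sum_{i=j}^\infty d_i.
\]
The series converges because $q_{t_n+1}=\eta^{m_n-1}$. Let $v$ and $w$ be linear
on each edge, with
\begin{alignat*}{3}
v(a_j)&=\min\{s_j,1\},\quad&v(b_j)&=1,\quad&v(c_j)&=\min\{s_j+q_j,1\},\\
w(a_j)&=1,\quad&w(b_j)&=\min\{s_j,1\},\quad&w(c_j)&=1.
\end{alignat*}

We show that both are superminimizers in $X_\La\setm\{x_0\}$. By convexity and
integration by parts, it suffices that $\sum|\xi|^{p-2}\xi\le0$ at each vertex,
where $\xi$ runs over the slopes in the directions away from the vertex. This
is clear where the value is $1$. Since all degrees are at most $4$, it is
enough at the other vertices to find one edge with slope $-\rho<0$ such that
all other slopes are at most $\rho/\ka$. At a vertex on level $j$, the edges of
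generation $j-1$ have slopes at most $1/l_{j-1}\le d_j/(\ka l_j)$. There are
three cases.
\begin{enumerate}
\item If $w(b_j)<1$, take the edge to $b_{j+1}$, for which $\rho=d_j/l_j$.
\item If $v(a_j)<1$, take the edge to $a_{j+1}$, for which $\rho=d_j/l_j$. When
$j\in T$ there is also an edge to $c_{j+1}$, with slope at most
$q_{j+1}/(\La l_j)\le\rho/\ka$.
\item If $v(c_j)<1$, then $j\notin T$. Take the edge to $a_{j+1}$, for which
$\rho=(d_j+q_j)/l_j$. The edge to $c_{j+1}$ has slope at most
$q_{j+1}/(\La l_j)=q_j/(\ka l_j)\le\rho/\ka$.
\end{enumerate}
On each edge, one of $v$ and $w$ is identically $1$. So
Lemma~\ref{lem-sandwich} applies to $1-v$ and $1-w$ with $Q=1$. It gives a
bounded $p$-harmonic function $u$ with $u(a_j)\to1$ and $u(b_j)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unstable}]
Take $\theta$ from Lemma~\ref{lem-X1}, and choose $T$ so that
\[
m_n=\biggl\lceil\frac{\log(n+1)}{\log(1/\theta)}\biggr\rceil.
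\]
Then $\sum_n\theta^{m_n}=\infty$ and $\sum_n\theta^{2m_n}<\infty$. Let $\La$ be
as in Lemma~\ref{lem-XLa} with $\eta=\theta^2$. By the two lemmas and
Theorem~\ref{thm-BB}, $\{x_0\}$ is removable for bounded $Q$-quasiharmonic
functions in the space $X_1$, but not in $X_\La$. Choose
$1=\La_0<\La_1<\dots<\La_m=\La$ with $\La_{i+1}/\La_i\le1+\de$. For some $i$,
removability holds in $X=X_{\La_i}$ and fails in $X'=X_{\La_{i+1}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} I.~Benjamini, Instability of the Liouville property for
quasi-isometric graphs and manifolds of polynomial volume growth,
\emph{J. Theoret. Probab.} {\bf4} (1991), 631--637.

\bibitem{AB} A.~Bj\"orn, A weak Kellogg property for quasiminimizers,
\emph{Comment. Math. Helv.} {\bf81} (2006), 809--825.

\bibitem{BBbook} A.~Bj\"orn and J.~Bj\"orn, \emph{Nonlinear Potential Theory on
Metric Spaces}, EMS Tracts in Mathematics {\bf17}, European Math. Soc.,
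Z\"urich, 2011.

\bibitem{BBpower} A.~Bj\"orn and J.~Bj\"orn, Power-type quasiminimizers,
\emph{Ann. Acad. Sci. Fenn. Math.} {\bf36} (2011), 301--319.

\bibitem{BBobst} A.~Bj\"orn and J.~Bj\"orn, Obstacle and Dirichlet problems on
arbitrary nonopen sets in metric spaces, and fine topology,
\emph{Rev. Mat. Iberoam.} {\bf31} (2015), 161--214.

\bibitem{BBsemi} A.~Bj\"orn and J.~Bj\"orn, Local and semilocal Poincar\'e
inequalities on metric spaces, \emph{J. Math. Pures Appl.} {\bf119} (2018),
158--192.

\bibitem{BB} A.~Bj\"orn and J.~Bj\"orn, Liouville theorems and removable sets
for bounded $p$-harmonic and quasiharmonic functions on metric spaces under
local assumptions, preprint, 2026, arXiv:2608.26878.

\bibitem{BBL} A.~Bj\"orn, J.~Bj\"orn and J.~Lehrb\"ack, Volume growth, capacity
estimates, $p$-parabolicity and sharp integrability properties of $p$-harmonic
Green functions, \emph{J. Anal. Math.} {\bf150} (2023), 159--214.

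\bibitem{BM} A.~Bj\"orn and O.~Martio, Pasting lemmas and characterizations of
boundary regularity for quasiminimizers, \emph{Results Math.} {\bf55} (2009),
265--279.

\bibitem{JB} J.~Bj\"orn, Sharp exponents and a Wiener type condition for
boundary regularity of quasiminimizers, \emph{Adv. Math.} {\bf301} (2016),
804--819.

\bibitem{Gi} E.~Giusti, \emph{Direct Methods in the Calculus of Variations},
World Scientific, Singapore, 2003.

\bibitem{Gr} A.~Grigor'yan, Analytic and geometric background of recurrence and
non-explosion of the Brownian motion on Riemannian manifolds,
\emph{Bull. Amer. Math. Soc.} {\bf36} (1999), 135--249.

\bibitem{Hao} L.~Hao, A Wiener criterion at infinity for $p$-massiveness on
weighted graphs, preprint, 2026, arXiv:2603.28358.

\bibitem{Ho} I.~Holopainen, Rough isometries and $p$-harmonic functions with
finite Dirichlet integral, \emph{Rev. Mat. Iberoam.} {\bf10} (1994), 143--176.

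\bibitem{Ka} M.~Kanai, Rough isometries, and combinatorial approximations of
geometries of non-compact Riemannian manifolds, \emph{J. Math. Soc. Japan}
{\bf37} (1985), 391--413.

\bibitem{KM} J.~Kinnunen and O.~Martio, Potential theory of quasiminimizers,
\emph{Ann. Acad. Sci. Fenn. Math.} {\bf28} (2003), 459--490.

\bibitem{KS} J.~Kinnunen and N.~Shanmugalingam, Regularity of quasi-minimizers
on metric spaces, \emph{Manuscripta Math.} {\bf105} (2001), 401--423.

\bibitem{Ly} T.~Lyons, Instability of the Liouville property for
quasi-isometric Riemannian manifolds and reversible Markov chains,
\emph{J. Differential Geom.} {\bf26} (1987), 33--66.

\bibitem{MS} O.~Martio and C.~Sbordone, Quasiminimizers in one dimension:
integrability of the derivative, inverse function and obstacle problems,
\emph{Ann. Mat. Pura Appl.} {\bf186} (2007), 579--590.

\bibitem{So} I.~M.~Sonin, The decomposition-separation theorem for finite
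nonhomogeneous Markov chains and related problems, in \emph{Markov Processes
and Related Topics: A Festschrift for Thomas G. Kurtz}, Inst. Math. Statist.,
2008, 1--15.

\end{thebibliography}

\end{document}
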